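\documentclass{amsart}

\usepackage{enumerate,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oB}{\overline{B}}
\newcommand{\loc}{_{\mathrm{loc}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[A short existence proof for overdetermined problems]{A short
existence proof for overdetermined semilinear problems on compact manifolds}
\author{Claude}
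\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dom\'{\i}nguez-V\'azquez, Enciso and
Peralta-Salas: every compact Riemannian manifold contains small, almost round
domains on which an overdetermined semilinear problem with a
position-dependent nonlinearity has a positive solution. The domain and the
solution are encoded in a single function on the unit ball, which is found by
one application of the contraction principle. The argument also removes
several hypotheses when the nonlinearity vanishes at zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of
dimension $n\geq2$, and fix $\al\in(0,1)$. Given a function $f(p,z)$ on
$M\times\R$, we look for a domain $\Om\subset M$, a constant $\la$ and a
function $u>0$ such that
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{rcll}
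\Delta_g u+\la f(\cdot,u)&=&0 & \text{in } \Om\\
u&=&0 & \text{on } \pd\Om\\
\pd_\nu u&=&\text{constant} & \text{on } \pd\Om,
\end{array}
\right.
\end{equation}
where $\nu$ is the outer unit normal for the metric $g$.

Serrin~\cite{Serrin} proved that in Euclidean space, when $f$ does not depend
on the point, the only smooth bounded domains carrying such a solution are
balls. On a general manifold there is no obvious candidate, and the first
question is existence. For $f=z$, Pacard and Sicbaldi~\cite{PS} obtained
solutions by perturbing small geodesic balls near a nondegenerate critical
point of the scalar curvature, and Delay and Sicbaldi~\cite{DS} removed the
nondegeneracy condition. Fall and Minlend~\cite{FM} treated $f=1$. General
nonlinearities were handled by Dom\'{\i}nguez-V\'azquez, Enciso and
Peralta-Salas~\cite{DEP}.

Two later works go in other directions. The paper~\cite{DEP2} allows
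nonconstant boundary data under a nondegeneracy hypothesis, and takes its
linear theory from~\cite{DEP}. Enciso, Hidalgo-Palencia and
Ros-Oton~\cite{EHR} use minimization and free boundary regularity to reach
arbitrary volumes. They impose global sign and growth conditions on $f$, and
their sets need not be close to balls.

The purpose of this note is to prove the main theorem of~\cite{DEP} by a much
shorter argument, in the following stronger form. We write $B_\ep$ for the
Euclidean ball of radius $\ep$ and $T^1_pM$ for the unit sphere of $T_pM$.

\begin{theorem}\label{th:main}
Suppose that $f\in C^{1,\al}\loc(M\times\R)$ and that either
\begin{enumerate}[{\rm (i)}]
\item $f(p,0)>0$ for all $p\in M$, or
\item $f(p,0)=0$ and $f_z(p,0)>0$ for all $p\in M$.
\end{enumerate}
Then there is $C>0$ with the following property. For each sufficiently small
$\ep>0$ one can find $p\in M$, a function $v$ on $T^1_pM$ and a constant
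$\la$, with
\[
\|v\|_{C^{2,\al}(T^1_pM)}\leq C\ep,\qquad C^{-1}\leq\ep^2\la\leq C,
\]
such that the domain
\[
\Om:=\{\exp_p(r\theta):\ \theta\in T^1_pM,\ 0\leq r<\ep(1+v(\theta))\}
\]
has volume $|B_\ep|$ and Problem~\eqref{eq:problem} has a solution
$u\in C^{2,\al}(\overline\Om)$ that is positive in~$\Om$.
\end{theorem}

This contains \cite[Theorem~1.1]{DEP}, where case~(ii) carries three further
hypotheses: $f$ is of class $C^2$, $f_z(p,0)$ is independent of $p$, and
$f_{zz}(p,0)$ never vanishes. In particular, the eigenvalue problem $f=z$ is
now covered too.

The overall scheme is the known one. We solve the problem near every point up
to a linear error in the Neumann condition, and then remove the error by
extremizing an energy over the manifold. This scheme was used by Pacard and
Xu~\cite{PX} for spheres of constant mean curvature, and
in~\cite{DS,FM,DEP} for overdetermined problems. Two changes make it short.

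First, we prescribe the Dirichlet energy of $u$ and let $\la$ be a Lagrange
multiplier, as is classical in nonlinear eigenvalue problems. As
in~\cite{DEP}, the solutions have small amplitude. With our normalization both
cases of the theorem become regular perturbations of a fixed model, $f=1$ or
$f=z$ on the unit ball, whose nondegeneracy follows from one Sturm comparison.
This replaces the family of radial profiles in~\cite{DEP}, their Assumption~A,
and the bifurcation and eigenvalue perturbation theory used to verify it.

Second, we write the graph of the solution as a radial graph, in $\R^{n+1}$,
over the graph of the model solution. One function on the closed unit ball
then describes both $\Om$ and $u$, and positivity and the Dirichlet condition
hold automatically. There is no separate Dirichlet problem to solve and no
Dirichlet-to-Neumann operator to linearize. This change of variables is adapted
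from the one introduced by Koch~\cite{Koch} for the porous medium equation; see
Seis~\cite[Section~2]{Seis}. Other reductions of overdetermined problems to one
unknown function appear in~\cite{FMW,DPMW}.

Besides the contraction principle, the Fredholm alternative and basic facts on
the eigenfunctions of the ball and the sphere, we use only the following case
of Schauder's theorem \cite[Theorem~6.31]{GT}. With $B:=B_1$, $S:=\pd B$ and
$r:=|x|$, the map
\begin{equation}\label{eq:schauder}
C^{2,\al}(\oB)\to C^{0,\al}(\oB)\times C^{1,\al}(S),\qquad
\zeta\mapsto\bigl(\Delta\zeta,\,(\pd_r\zeta+\zeta)|_S\bigr),
\end{equation}
is an isomorphism.

Section~\ref{sec:model} identifies the model problem and proves that it is
nondegenerate. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:variation} records an extension to some noncompact manifolds.

\section{Analysis of the rescaled nonlinearities and of their limit}
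\label{sec:model}

We treat both cases at once by setting $k:=0$ in case~(i) and $k:=1$ in
case~(ii), with the convention $z^0:=1$. The symbols $\nabla$ and $\Delta$
refer to the Euclidean metric~$g_0$, and H\"older norms are chosen to be
invariant under $O(n)$.

By a \emph{datum} we mean a pair $\bd=(\ga,h)$, where $\ga$ is a $C^{2,\al}$
metric on $\oB_2$ and $h(y,z)$ is a $C^{1,\al}$ function on
$K:=\oB_2\times[0,2]$. The model datum is $\bd_0:=(g_0,z^k)$. We compare data
in the two norms
\[
\|(\ga,h)\|_m:=\|\ga\|_{C^{m+1,\al}(\oB_2)}+\|h\|_{C^{m,\al}(K)},\qquad m=0,1.
\]

Let $\cO$ be the orthonormal frame bundle of $M$, with its usual metric. It is
compact, and its points are the linear isometries $e\colon\R^n\to T_pM$,
$p\in M$. Each frame gives normal coordinates $Y_e(y):=\exp_p(ey)$. For a small
amplitude $t>0$ and $0\leq\ep\leq t$, we define the datum
$\bd_{e,\ep}=(\ga,h)$ by
\begin{equation}\label{eq:data}
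\ga_{ij}(y):=(Y_e^*g)_{ij}(\ep y),\qquad
h(y,z):=\frac{f(Y_e(\ep y),tz)}{f(p,t)}.
\end{equation}

\begin{proposition}\label{prop:data}
If $t$ is small enough, then $f(\cdot,t)>0$ on $M$ and:
\begin{enumerate}[{\rm (a)}]
\item $\|\bd_{e,\ep}-\bd_0\|_1\leq Ct^\al$, with $C$ independent of $e$, $\ep$
and $t$.
\item For fixed $t$, the map $(e,\ep)\mapsto\bd_{e,\ep}$ is Lipschitz on
$\cO\times[0,t]$ for the norm~$\|\cdot\|_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients of $Y_e^*g$ are smooth in $(e,y)$ and equal $\delta_{ij}$ at
$y=0$, so $\|\ga-g_0\|_{C^{2,\al}}\leq C\ep\leq Ct$.

The number $\kappa:=\pd_z^kf(p,0)$ lies between two positive constants
independent of~$p$. The remainder $R(y,z):=f(Y_e(y),z)-\kappa z^k$ is bounded
in $C^{1,\al}(K)$, uniformly in $e$, and vanishes at the origin. If $k=1$ its
gradient vanishes there too, because $f(\cdot,0)\equiv0$. Thus the
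$C^{0,\al}(K)$ norm of $(\nabla R)(\ep y,tz)$ is $O(1)$ if $k=0$ and $O(t^\al)$
if $k=1$. Since $\ep\leq t$, in both cases
\[
\widetilde R(y,z):=t^{-k}R(\ep y,tz)\qquad\text{satisfies}\qquad
\|\widetilde R\|_{C^{1,\al}(K)}\leq Ct^\al.
\]
Now $f(p,t)=t^k(\kappa+\widetilde R(0,1))>0$ and
$h=(\kappa z^k+\widetilde R)/(\kappa+\widetilde R(0,1))$, which gives~(a).

For fixed $t$, $\ga$ is smooth and $h$ is $C^{1,\al}$ jointly in
$(e,\ep,y,z)$. Their first derivatives in $(e,\ep)$ are therefore bounded in
the norm $\|\cdot\|_0$, which gives~(b).
\end{proof}

The model solution is the smooth radial function $\phi$ with
\[
\Delta\phi+\mu_0\phi^k=0\ \text{ and }\ \phi>0\ \text{ in }B,\qquad
\phi|_S=0,\qquad\phi(0)=1.
\]
For $k=0$ this means $\phi=1-r^2$ and $\mu_0=2n$. For $k=1$, $\phi$ is the
first Dirichlet eigenfunction of $B$ and $\mu_0$ is its eigenvalue. As
$(r^{n-1}\phi')'=-\mu_0r^{n-1}\phi^k$, we have $\phi'<0$ on $(0,1]$.

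Consider the Banach spaces
\[
\cX:=C^{2,\al}(\oB)\times\R\times\R\times\R^n,\qquad
\cY:=C^{0,\al}(\oB)\times C^{1,\al}(S)\times\R\times\R\times\R^n.
\]
The next statement is all the linear theory that we need. It is a form of the
known nondegeneracy of the ball modulo translations; compare~\cite{PS,FM}.

\begin{proposition}\label{prop:linear}
The operator $L\colon\cX\to\cY$ given by
\begin{multline*}
L(\zeta,\mu,b,a):=\Bigl(\Delta\zeta+k\mu_0\zeta+\mu\phi^k,\ \
2(\phi'\pd_r\zeta-\phi''\zeta)|_S-b-a\cdot x,\\
\int_B\nabla\phi\cdot\nabla\zeta,\ \ \int_S\zeta,\ \ \int_S\zeta x\Bigr)
\end{multline*}
is an isomorphism.
\end{proposition}

\begin{proof}
By~\eqref{eq:schauder}, the map
$(\zeta,\mu,b,a)\mapsto(\Delta\zeta,\,2\phi'(1)(\pd_r\zeta+\zeta)|_S,\,\mu,b,a)$
is an isomorphism. It differs from $L$ by terms of order zero and terms of
finite rank, which are compact. So it suffices to show that $L$ is injective.

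Suppose that $L(\zeta,\mu,b,a)=0$. Green's formula gives
\begin{equation}\label{eq:orth}
\mu_0\int_B\phi^k\zeta=\int_B\nabla\phi\cdot\nabla\zeta-\phi'(1)\int_S\zeta=0.
\end{equation}
Multiplying the first component of $L$ by $\phi$ and integrating by parts, we
are left with $\mu\int_B\phi^{k+1}=0$. Hence $\mu=0$ and
$\Delta\zeta+k\mu_0\zeta=0$.

We claim that $\zeta|_S=0$. We know that $\zeta|_S$ is orthogonal to the
spherical harmonics of degrees $0$ and $1$. Let $\Theta$ be one of degree
$j\geq2$, and put $\psi(r):=\int_S\zeta(r\theta)\Theta(\theta)\,d\theta$. Then
$\psi\in C^2([0,1])$, $\psi(0)=0$ and
\[
(r^{n-1}\psi')'=\bigl(j(j+n-2)r^{-2}-k\mu_0\bigr)r^{n-1}\psi.
\]
Differentiating the equation of $\phi$ shows that $\phi'$ solves this ODE with
$j=1$. Therefore the Wronskian $W:=r^{n-1}(\phi'\psi'-\phi''\psi)$ satisfies
\[
W'=(j-1)(j+n-1)\,r^{n-3}\phi'\psi.
\]
Integrating the second component of $L$ against $\Theta$ gives $W(1)=0$. If
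$\psi(1)\neq0$, we may assume that $\psi(1)>0$. Let $r_0\in[0,1)$ be the
largest zero of $\psi$. Then $W(r_0)=r_0^{n-1}\phi'(r_0)\psi'(r_0)\leq0$ and
$W'<0$ on $(r_0,1)$, contradicting $W(1)=0$. So $\psi(1)=0$, and the claim
follows.

If $k=0$, then $\zeta$ is harmonic and so $\zeta=0$. If $k=1$, then $\zeta$ is
a multiple of $\phi$, and $\zeta=0$ by~\eqref{eq:orth}. Finally
$b+a\cdot x=0$ on $S$, so $b=0$ and $a=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection*{Step 1: Reduction to one unknown function on the unit ball}

Let $v\in C^{2,\al}(\oB)$ be small; no boundary condition is imposed on it. The
map $\Phi_v(x):=(1+v(x))x$ is close to the identity and preserves rays, so it
is a $C^{2,\al}$ diffeomorphism from $\oB$ onto the closure of
\[
B_{1+v}:=\{r\theta:\ \theta\in S,\ 0\leq r<1+v(\theta)\}.
\]
We define a function $w_v$ on this closure by
\begin{equation}\label{eq:w}
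w_v\circ\Phi_v:=(1+v)\phi.
\end{equation}
It is positive in $B_{1+v}$ and vanishes on the boundary. Its graph is
parametrized by
\[
G_v\colon\oB\to K,\qquad G_v(x):=(1+v(x))\,(x,\phi(x)).
\]

By the chain rule,
$(\nabla\chi)\circ\Phi_v=(D\Phi_v)^{-T}\nabla(\chi\circ\Phi_v)$ for any $C^1$
function $\chi$. Hence
\begin{equation}\label{eq:blocks}
\det D\Phi_v,\ \ (\pd_iw_v)\circ\Phi_v\in C^{1,\al}(\oB),\qquad
(\pd_{ij}w_v)\circ\Phi_v\in C^{0,\al}(\oB)
\end{equation}
are obtained from $v$ by bounded affine maps, products and the inversion of a
matrix close to the identity. H\"older spaces are Banach algebras, so these
quantities depend smoothly on $v$ near $0$.

Given a datum $\bd=(\ga,h)$ and $\xi=(v,\mu,b,a)\in\cX$ with $v$ small, we set
\begin{equation}\label{eq:N}
\cN_\bd(\xi):=
\begin{pmatrix}
\bigl(\Delta_\ga w_v+\mu\,h(\cdot,w_v)\bigr)\circ\Phi_v\\[1mm]
\bigl(|\nabla_\ga w_v|_\ga^2\circ\Phi_v\bigr)\big|_S-b-a\cdot x\\[1mm]
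\int_{B_{1+v}}|\nabla_\ga w_v|_\ga^2\,dV_\ga-\int_B|\nabla\phi|^2\\[1mm]
\vol_\ga(B_{1+v})-|B|\\[1mm]
\int_S vx
\end{pmatrix}\in\cY.
\end{equation}
The map $\cN_{\bd_0}$ is smooth near $\xi_0:=(0,\mu_0,\phi'(1)^2,0)$ and
vanishes at $\xi_0$.

\begin{proposition}\label{prop:derivative}
The derivative $A:=D\cN_{\bd_0}(\xi_0)\colon\cX\to\cY$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $\zeta:=(\phi-r\phi')v$. The factor $\phi-r\phi'=\phi-x\cdot\nabla\phi$ is
smooth and positive on~$\oB$, so $v\mapsto\zeta$ is an automorphism of
$C^{2,\al}(\oB)$. Differentiating~\eqref{eq:w} gives
$\pd_\tau|_{\tau=0}w_{\tau v}=\zeta$, and therefore
\[
\pd_\tau|_{\tau=0}\bigl[(\pd^\beta w_{\tau v})\circ\Phi_{\tau v}\bigr]
=\pd^\beta\zeta+v\,x\cdot\nabla\pd^\beta\phi,\qquad|\beta|\leq2.
\]
For smooth $v$ this is the chain rule. It then holds for all $v$, because both
sides are linear differential operators in $v$ of order at most two. Using that
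$\Delta\phi+\mu_0\phi^k\equiv0$ and that $\zeta=-\phi'(1)v$ on $S$, we find
that the first two components of $A(v,\mu,b,a)$ are those of
$L(\zeta,\mu,b,a)$. The other three are
\[
2\int_B\nabla\phi\cdot\nabla\zeta+\phi'(1)^2\int_Sv,\qquad
\int_Sv,\qquad\int_Svx,
\]
and they arise from the last three components of $L(\zeta,\mu,b,a)$ by an
invertible linear map of $\R^{n+2}$. The result now follows from
Proposition~\ref{prop:linear}.
\end{proof}

\subsection*{Step 2: Solving the problem up to a linear error}

\begin{proposition}\label{prop:solve}
There are a closed ball $U\subset\cX$ centered at $\xi_0$, of radius at most
$\mu_0/2$, and constants $\eta,C>0$ such that $\cN_\bd$ has exactly one zero
$\xi(\bd)$ in $U$ whenever $\|\bd-\bd_0\|_1\leq\eta$. For any two such data,
\[
\|\xi(\bd)-\xi(\bd')\|\leq C\|\bd-\bd'\|_0.
\]
\end{proposition}

\begin{proof}
The zeros of $\cN_\bd$ are the fixed points of
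$T_\bd(\xi):=\xi-A^{-1}\cN_\bd(\xi)$. The map $T_{\bd_0}$ fixes $\xi_0$ and has
zero derivative there. We choose the radius $\delta\leq\mu_0/2$ of $U$ so small
that, on $U$, the map $T_{\bd_0}$ is $\frac14$-Lipschitz and the
quantities~\eqref{eq:blocks} are Lipschitz. We claim that, for data close to
$\bd_0$ in the norm $\|\cdot\|_1$,
\begin{equation}\label{eq:claim}
\sup_U\|\cN_\bd-\cN_{\bd'}\|\leq C\|\bd-\bd'\|_0,\qquad
\Lip_U(\cN_\bd-\cN_{\bd'})\leq C\|\bd-\bd'\|_1.
\end{equation}
Granting this, if $\eta$ is small then $T_\bd$ is $\frac12$-Lipschitz on $U$
and moves $\xi_0$ by at most $\delta/2$. It is thus a contraction of $U$, and
its unique fixed point satisfies
\[
\|\xi(\bd)-\xi(\bd')\|\leq2\sup_U\|T_\bd-T_{\bd'}\|\leq C\|\bd-\bd'\|_0.
\]

To prove~\eqref{eq:claim}, write
$\Delta_\ga=\ga^{ij}\pd_{ij}+(\Delta_\ga y^l)\pd_l$ and pull the integrals
in~\eqref{eq:N} back to~$B$. Each component of $\cN_\bd-\cN_{\bd'}$ is then a
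finite sum of terms
\[
\bigl((c_\bd-c_{\bd'})\circ G_v\bigr)\,P(\xi),
\]
possibly restricted to $S$ or integrated over $B$. Here $P(\xi)$ is $\mu$ or a
product of the quantities~\eqref{eq:blocks}, and $c_\bd$ is one of the functions
\[
h,\qquad\ga^{ij},\qquad\Delta_\ga y^l,\qquad\sqrt{\det\ga},\qquad
\ga^{ij}\sqrt{\det\ga}
\]
on $K$. For $m=0,1$ they all satisfy
$\|c_\bd-c_{\bd'}\|_{C^{m,\al}}\leq C\|\bd-\bd'\|_m$. The second component,
which is measured in $C^{1,\al}$, involves only first derivatives of $w_v$ and
the coefficients $\ga^{ij}$, for which the same bound holds in $C^{m+1,\al}$.
So~\eqref{eq:claim} follows from the following estimates, for $m=0,1$ and
functions $\chi$ on $K$:
\begin{align*}
\|\chi\circ G_v\|_{C^{m,\al}}&\leq C\|\chi\|_{C^{m,\al}},\\
\|\chi\circ G_v-\chi\circ G_{\tilde v}\|_{C^{m,\al}}
&\leq C\|\chi\|_{C^{m+1,\al}}\|v-\tilde v\|_{C^{2,\al}}.
\end{align*}
The first holds because $G_v$ is bounded in $C^{2,\al}$. The second follows
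from the first and the identity
\[
\chi\circ G_v-\chi\circ G_{\tilde v}
=(v-\tilde v)\int_0^1G_0\cdot
\bigl((\nabla\chi)\circ G_{\tilde v+\tau(v-\tilde v)}\bigr)\,d\tau.\qedhere
\]
\end{proof}

We now fix $t$, once and for all, so small that $2t$ is less than the
injectivity radius of $M$ and that Proposition~\ref{prop:data} gives
$\|\bd_{e,\ep}-\bd_0\|_1\leq\eta$. From here on constants may depend on $t$,
but not on $e$ or $\ep$. By Propositions~\ref{prop:data}(b)
and~\ref{prop:solve},
\begin{equation}\label{eq:lip}
(v_e,\mu_e,b_e,a_e):=\xi(\bd_{e,\ep})\quad
\text{is Lipschitz in }(e,\ep)\in\cO\times[0,t].
\end{equation}
We leave the dependence on $\ep$ out of the notation.

At $\ep=0$ the datum is invariant under $O(n)$, so by uniqueness $v_e$ is
radial. Then $B_{1+v_e}$ is a ball centered at the origin with volume $|B|$,
that is, $v_e|_S=0$. It follows from~\eqref{eq:lip} that, for all
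$\ep\in[0,t]$,
\begin{equation}\label{eq:small}
\|v_e|_S\|_{C^{2,\al}(S)}\leq C\ep.
\end{equation}

Let us return to the manifold. For $\ep>0$, any frame $e$ and any small $v$
determine a domain $\Om$ and a function $u\in C^{2,\al}(\overline\Om)$, positive
in $\Om$ and zero on $\pd\Om$, by
\begin{equation}\label{eq:pair}
X(x):=Y_e(\ep\Phi_v(x)),\qquad\Om:=X(B),\qquad u\circ X:=t(1+v)\phi.
\end{equation}
We call them $X_e$, $\Om_e$ and $u_e$ when $v=v_e$. In view
of~\eqref{eq:data}, the vanishing of the first four components
of~\eqref{eq:N} means that
\begin{gather}
\Delta_gu_e+\la_ef(\cdot,u_e)=0\quad\text{in }\Om_e,\qquad
\text{where }\la_e:=\frac{t\mu_e}{\ep^2f(p,t)},\label{eq:pde}\\
|\nabla_gu_e|^2\circ X_e=t^2\ep^{-2}(b_e+a_e\cdot x)\quad\text{on }S,
\label{eq:neumann}\\
\int_{\Om_e}|\nabla_gu_e|^2\,dV_g=t^2\ep^{n-2}\int_B|\nabla\phi|^2,\qquad
\vol_g(\Om_e)=|B_\ep|.\label{eq:fixed}
\end{gather}
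Since $|\mu_e-\mu_0|\leq\mu_0/2$, we have $C^{-1}\leq\ep^2\la_e\leq C$. The
domain $\Om_e$ has the required volume and, by~\eqref{eq:small}, the required
shape. Moreover $\pd_\nu u_e=-|\nabla_gu_e|$ on $\pd\Om_e$. So
Theorem~\ref{th:main} will be proved once we find a frame with $a_e=0$.

\subsection*{Step 3: Choice of the frame and end of the proof}

Let $F(q,z):=\int_0^zf(q,z')\,dz'$. By~\eqref{eq:lip}, the function
\[
\cE(e):=\int_{\Om_e}F(\cdot,u_e)\,dV_g
\]
is continuous on the compact space $\cO$, so it attains its maximum. The next
proposition therefore finishes the proof of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:max}
If $\ep>0$ is small enough and $e$ is a maximum point of $\cE$, then $a_e=0$.
\end{proposition}

\begin{proof}
Write $a_e=|a_e|\,\omega$ with $\omega\in S$, and let $e_s$ be the parallel
transport of $e$ along the geodesic $s\mapsto Y_e(s\omega)$. For $(s,v)$ near
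$(0,v_e)$ in $\R\times C^{2,\al}(\oB)$, let $(\Om,u)$ be the
pair~\eqref{eq:pair} determined by $e_s$ and $v$, and set
\[
J(s,v):=\int_\Om\bigl(|\nabla_gu|^2+t^2\ep^{-2}b_e-2\la_eF(\cdot,u)\bigr)\,dV_g.
\]
The constants $b_e$ and $\la_e>0$ are frozen at $s=0$. The two quantities
in~\eqref{eq:fixed} are the same for all frames, so
\begin{equation}\label{eq:min}
J(s,v_{e_s})-J(0,v_e)=2\la_e\bigl(\cE(e)-\cE(e_s)\bigr)\geq0.
\end{equation}

Pulled back to $B$, the functional $J$ is the integral of a $C^1$ function of
$(s,x,v(x),\nabla v(x))$, so it is Fr\'echet differentiable. To compute its
derivative $DJ$ at $(0,v_e)$, we move along a line
$(s,v)=(\tau\dot s,v_e+\tau\dot v)$. Then $X$ and $u\circ X$ are of class $C^2$
in $(\tau,x)$, so $u$ is jointly $C^2$ in $\tau$ and the point, up to the
boundary. Let $\dot u:=\pd_\tau u$, and let $V$ be the outer normal velocity of
$\pd\Om$, both at $\tau=0$. The Dirichlet condition gives
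$\dot u=-V\pd_\nu u_e$ on $\pd\Om_e$. Differentiating the integral over the
moving domain, and then using Green's formula and~\eqref{eq:pde}, we get
Hadamard's formula:
\begin{align}
DJ(\dot s,\dot v)
&=2\int_{\Om_e}\bigl(g(\nabla_gu_e,\nabla_g\dot u)-\la_ef(\cdot,u_e)\dot u\bigr)
+\int_{\pd\Om_e}\bigl(|\nabla_gu_e|^2+t^2\ep^{-2}b_e\bigr)V\notag\\
&=\int_{\pd\Om_e}\bigl(t^2\ep^{-2}b_e-|\nabla_gu_e|^2\bigr)V.\label{eq:hadamard}
\end{align}

We estimate this integral in the normal coordinates $Y_e$. There the boundary
point with label $x\in S$ is $\Psi\bigl(s,\ep(1+v(x))x\bigr)$, where
$\Psi(s,y):=Y_e^{-1}(Y_{e_s}(y))$. The map $\Psi$ is smooth, with bounds that
are uniform in $e$ and $\omega$, and it satisfies $\Psi(s,0)=s\omega$ and
$\Psi(0,y)=y$. The velocity of the boundary point is thus
\[
\dot s\,(\omega+O(\ep))+\ep\,\dot v(x)\,x.
\]
Along $\pd\Om_e$ the metric is $g_0+O(\ep)$. By~\eqref{eq:small}, the unit
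normal is then $x+O(\ep)$, and the area element is $\ep^{n-1}(1+O(\ep))$ times
that of $S$. Inserting this and~\eqref{eq:neumann} in~\eqref{eq:hadamard}, and
using that $\int_S(\omega\cdot x)^2=|B|$, we obtain
\[
DJ(\dot s,\dot v)=-t^2\ep^{n-3}|a_e|
\Bigl(|B|\,\dot s+O(\ep)\bigl(|\dot s|+\|\dot v\|_{L^\infty}\bigr)\Bigr).
\]

Finally, $\|v_{e_s}-v_e\|_{C^{2,\al}}\leq C|s|$ by~\eqref{eq:lip}. Hence, as
$s\to0^+$ with $\ep$ fixed, \eqref{eq:min} yields
\[
0\leq DJ(s,v_{e_s}-v_e)+o(s)\leq-t^2\ep^{n-3}|a_e|\,(|B|-C\ep)\,s+o(s),
\]
where $C$ does not depend on $e$ or $\ep$. If $\ep<|B|/C$, this forces $a_e=0$.
\end{proof}

\section{A variation for noncompact manifolds}\label{sec:variation}

Compactness was needed only to make the constants uniform and to maximize
$\cE$. The proof therefore also gives the cocompact version of the theorem
found in \cite[Section~5]{DEP}, which covers nonlinearities on $\R^n$ that are
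periodic in the position.

\begin{proposition}
Theorem~\ref{th:main} holds on a noncompact manifold $M$ if there are a group
of isometries that leaves $f$ invariant and a compact set whose translates
under this group cover $M$.
\end{proposition}

\begin{proof}
Such a manifold is complete and has positive injectivity radius. Two frames
related by the group have the same datum~\eqref{eq:data}, hence the same
$\xi(\bd_{e,\ep})$ and the same value of $\cE$. Every frame is related to one
in a fixed compact subset of~$\cO$. So the constants in
Sections~\ref{sec:model} and~\ref{sec:proof} are uniform, and $\cE$ attains its
maximum.
\end{proof}

\end{document}
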